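\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\def\ffi{\varphi}
\def\ff{{\mathcal F}}
\def\C{{\mathbb{C}}}
\def\R{{\mathbb{R}}}

\begin{document}
\title[A short proof of phase retrieval from three measurements]
{A short proof of phase retrieval from three measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jaming and Rathmair found three explicit masks whose coded diffraction patterns
determine every function in $L^2(\R)$ up to a constant phase factor. With the
first two masks alone, the only further ambiguity is a conjugate reflection.

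We prove both statements with one short argument and no auxiliary lemma.
The first two patterns give the real part and the modulus of a logarithmic
derivative, and so determine it up to conjugation. The third gives its
imaginary part. The only property of analytic functions that we need is the
identity theorem.
\end{abstract}

\maketitle

\section{Introduction}

A diffraction experiment records the modulus of the Fourier transform of an
object and loses its phase. One way to make up for this loss is to repeat the
experiment with several known masks placed in front of the object.
Jaming and Rathmair \cite{JR} showed that three masks are enough for all signals
of one real variable. This note gives a simpler proof of their theorem.

\subsection{Problem setting}
For $f\in L^1(\R^d)$ we write
\[
\ff f(\xi)=\int_{\R^d}f(t)e^{-2\pi i t\cdot\xi}\,dt,\qquad \xi\in\R^d.
\]
The \emph{conjugate reflection} of a function $\ffi$ is
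$\ffi^*(t)=\overline{\ffi(-t)}$. The dimension is $d=1$ except in
Section \ref{sec:dim}.

\begin{definition}
A family of masks $m_1,\ldots,m_n\in L^2(\R^d)\cap L^\infty(\R^d)$
\emph{does phase retrieval} if any $\ffi,\psi\in L^2(\R^d)$ with
$|\ff[m_k\ffi]|=|\ff[m_k\psi]|$ for all $k$ satisfy $\psi=c\ffi$ for some
$c\in\C$ with $|c|=1$.
\end{definition}

The \emph{coded diffraction patterns} $|\ff[m_k\ffi]|$ are continuous, so two of
them that agree almost everywhere agree everywhere.

\subsection{Motivation and earlier proofs}
The masks of \cite{JR} are
\[
\gamma_1(t)=\gamma(t)=e^{-\pi t^2},\qquad
\gamma_2(t)=2\pi t\,\gamma(t),\qquad
\gamma_3(t)=(1-2\pi t)\,\gamma(t).
\]
Besides their meaning in imaging, they yield three self-adjoint operators that
solve a relaxed form of Wright's conjecture in quantum mechanics. Another such
triple is due to Liehr \cite{Li}, and the conjecture itself is settled in a
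recent preprint of Liehr, Omer, Pineau and Taylor \cite{LOPT}. Both works use
different operators.

With $F=\ff[\gamma\ffi]$, the three patterns are $|F|$, $|F'|$ and $|F-iF'|$.
The harder half of the theorem says that $|F|$ and $|F'|$ determine $F$ up to a
unimodular constant and conjugation. We know of two earlier approaches to it.

\smallskip

\noindent\textbf{Factorize the functions:}
McDonald \cite{Mc} proved this statement for entire functions of finite order.
He uses Hadamard's theorem to write two functions of equal modulus on $\R$ as
$pq$ and $p\bar q$, and then turns the condition on the derivatives into an
alternative for the factors (see the account in \cite[Section 4]{JKP}).
Jaming, Kellay and Perez \cite{JKP} reach functions on a strip through
inner--outer factorization. The variant of Chen and Cheng \cite[Lemma 3.3]{CC}
also follows McDonald.

\smallskip

\noindent\textbf{Differentiate across the real line:}
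The proof in \cite[Lemmas 2.5--2.7]{JR} takes place in a complex disk.
It uses the identity $|\nabla|F||=|F'|$ from \cite{GR} to find the normal
derivative of $|F|$ up to sign. It then passes to a holomorphic logarithm and
proves, by power series, that a harmonic function is determined by its Cauchy
data on a segment.

\smallskip

The statement on three patterns has a separate and shorter proof in
\cite[Lemma 2.1 and Proposition 2.2]{JR}. There $F'\bar F$ is computed from the
data, and a logarithmic derivative is integrated.

\subsection{Contribution of this paper}
We prove the main result of \cite{JR} in full.

\begin{theorem}[Jaming--Rathmair]\label{th:main}
Suppose that $\ffi,\psi\in L^2(\R)$ satisfy
$|\ff[\gamma_k\ffi]|=|\ff[\gamma_k\psi]|$ for $k=1,2$.
\begin{enumerate}[\upshape(i)]
\item There is $c\in\C$ with $|c|=1$ such that $\psi=c\ffi$ or $\psi=c\ffi^*$.
\item If the equality also holds for $k=3$, there is $c\in\C$ with $|c|=1$ such
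that $\psi=c\ffi$.
\end{enumerate}
\end{theorem}

The point is that neither approach above is needed. The first two patterns give
the real part and the modulus of $F'/F$, and \emph{two complex numbers with the
same real part and the same modulus are equal or conjugate}. This fact replaces
the factorization theorems in the first approach and the three lemmas in the
second. Both parts of the theorem then come out of a single argument on a real
interval.

\begin{remark}
The logarithmic derivative is taken from \cite[Lemma 2.1]{JR}, and for (ii)
alone our argument is a condensed form of the one given there. It reflects the
classical principle that a wave function without zeros is determined, up to a
constant phase factor, by its density and its current \cite{GGT}. The gain is
that (i) now costs three more sentences.

Pointwise alternatives of the type ``equal or reflected'' are also well known.
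They are basic to conjugate phase retrieval \cite{EL}, and
\cite[Section 4.1]{JKP} applies one to the values of a function measured against
a reference signal. Here we apply one to the values of $F'/F$.
\end{remark}

Section \ref{sec:proof} contains the whole proof of Theorem \ref{th:main}.
Section \ref{sec:dim} is a complement, in which the same idea identifies all
families of real affine multiples of the Gaussian that, together with the
Gaussian, do phase retrieval on $\R^d$.

\section{Uniqueness from the Logarithmic Derivative}

\subsection{Two and Three Measurements}\label{sec:proof}
We first recall some standard facts. Let $\ffi\in L^2(\R)$ and
$F=\ff[\gamma\ffi]$. By Cauchy--Schwarz, $e^{a|t|}\gamma\ffi\in L^1(\R)$ for
every $a>0$. Hence $F$ is analytic on $\R$ and may be differentiated under the
integral sign. As $\gamma$ is also real and even, we have
\begin{equation}\label{eq:dict}
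\ff[\gamma_2\ffi]=iF',\qquad
\ff[\gamma_3\ffi]=-i(F'+iF),\qquad
\ff[\gamma\ffi^*]=\bar F.
\end{equation}
Since $\ff$ is injective and $\gamma>0$, the identity theorem gives, for
$h\in L^2(\R)$,
\begin{equation}\label{eq:uc}
\ff[\gamma h]=0\ \text{ on a nonempty open interval}
\quad\Longrightarrow\quad h=0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $F=\ff[\gamma\ffi]$ and $G=\ff[\gamma\psi]$, so that $|F|=|G|$. If
$F\equiv0$, then $\ffi=\psi=0$. Otherwise, fix a nonempty open interval $I$ on
which $F$ has no zero, and put $u=F'/F$ and $v=G'/G$ on $I$. Then
\begin{equation}\label{eq:key}
\Re u=(\log|F|)'=(\log|G|)'=\Re v
\qquad\text{and}\qquad |u|=|v|,
\end{equation}
where the last equality comes from dividing the second pattern by the first.

\smallskip

(ii) Dividing the third pattern by the first gives $|u+i|=|v+i|$. Since
$|z+i|^2=|z|^2+2\Im z+1$, this and \eqref{eq:key} show that $v=u$ on $I$.
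Therefore $(G/F)'=(v-u)G/F=0$, so $G=cF$ on $I$ for a constant $c$, and $|c|=1$
because $|F|=|G|$. By \eqref{eq:uc} with $h=\psi-c\ffi$, we get $\psi=c\ffi$.

\smallskip

(i) If $v=u$ on all of $I$, then $\psi=c\ffi$ as just shown. If not, by
continuity $v\neq u$ at every point of some nonempty open subinterval, and there
\eqref{eq:key} forces $v=\bar u=\bar F'/\bar F$. The same argument on this
subinterval, with $\bar F=\ff[\gamma\ffi^*]$ in place of $F$, gives
$\psi=c\ffi^*$ with $|c|=1$.
\end{proof}

\begin{remark}
The proof can be read as a picture. Wherever $u\neq v$, the first pattern makes
the perpendicular bisector of $u$ and $v$ horizontal. The second pattern says
that this line passes through $0$, and the third that it passes through $-i$.
No horizontal line does both.
\end{remark}

\begin{remark}
The Gaussian entered only through the facts recalled before the proof. It can
thus be replaced by any measurable, positive, even function bounded by
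$Ce^{-a|t|}$ for some $a,C>0$. This includes the functions $e^{-a|t|^\alpha}$,
$\alpha\geq1$, considered in \cite{JR}.
\end{remark}

\subsection{Affine masks in higher dimensions}\label{sec:dim}
In \cite[Section 2.4]{JR}, part (ii) is carried over to $\R^d$ one variable at a
time. Using the logarithmic gradient instead, we obtain a necessary and
sufficient condition. Let now $\gamma(t)=e^{-\pi|t|^2}$ for $t\in\R^d$.

\begin{proposition}\label{prop:dim}
Let $\ell_k(t)=a_k\cdot t+b_k$ with $a_k\in\R^d$ and $b_k\in\R$,
$k=1,\ldots,n$. The family $\gamma,\ell_1\gamma,\ldots,\ell_n\gamma$ does phase
retrieval if and only if the map
\[
L:\R^d\to\R^n,\qquad L(p)=(|\ell_1(p)|,\ldots,|\ell_n(p)|),
\]
is injective.
\end{proposition}

\begin{proof}
Let $\ffi,\psi\in L^2(\R^d)$. As before, $F=\ff[\gamma\ffi]$ and
$G=\ff[\gamma\psi]$ are analytic. Assume that $|F|=|G|$. On the set
$\Omega=\{F\neq0\}$ put
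\[
U=\frac{i}{2\pi}\frac{\nabla F}{F},\qquad
V=\frac{i}{2\pi}\frac{\nabla G}{G}.
\]
Then $\Im U=\frac1{2\pi}\nabla\log|F|=\Im V$. Differentiation under the integral
sign gives
\[
\ff[\ell_k\gamma\ffi]=\bigl(\ell_k(\Re U)+i\,a_k\cdot\Im U\bigr)F
\qquad\text{on }\Omega,
\]
and likewise for $\psi$. So the remaining $n$ patterns of $\ffi$ and $\psi$
agree on $\Omega$ exactly when $L(\Re U)=L(\Re V)$ there.

Suppose that $L$ is injective and that all patterns agree. If $\Omega$ is empty,
then $\ffi=\psi=0$. Otherwise $U=V$ on a ball in $\Omega$, so $G/F$ equals a
unimodular constant $c$ on that ball. The identity theorem gives $G=cF$ on
$\R^d$, that is, $\psi=c\ffi$.

Conversely, suppose that $L(p)=L(q)$ with $p\neq q$. Take
\[
\ffi(t)=e^{\pi|t|^2-2\pi|t-p|^2},\qquad \psi(t)=e^{\pi|t|^2-2\pi|t-q|^2}.
\]
These functions lie in $L^2(\R^d)$ and are not proportional. We have
$F(\xi)=2^{-d/2}e^{-\pi|\xi|^2/2-2\pi ip\cdot\xi}$, and $G$ is given by the
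same formula with $q$ in place of $p$. Hence $|F|=|G|$, $\Omega=\R^d$,
$\Re U=p$ and $\Re V=q$, so all patterns agree.
\end{proof}

\begin{remark}
The $2d$ functions $2\pi t_j$ and $1-2\pi t_j$ make $L$ injective, which
recovers the corresponding family of $2d+1$ masks in \cite{JR}. Gao, Sun, Wang
and Xu \cite{GSWX} showed that a map of the form $L$ is never injective on
$\R^d$ when $n<2d$. Thus $2d+1$ is the least number of masks with which a family
as in Proposition \ref{prop:dim} can do phase retrieval.
\end{remark}

\begin{thebibliography}{10}

\bibitem{CC}
Y.~Chen and C.~Cheng.
Conjugate phase retrieval in shift-invariant spaces generated by a Gaussian.
arXiv:2412.03807.

\bibitem{EL}
L.~Evans and C.-K. Lai.
Conjugate phase retrieval on $\C^M$ by real vectors.
arXiv:1709.08836.

\bibitem{GGT}
W.~Gale, E.~Guth, and G.~T. Trammell.
Determination of the quantum state by measurements.
{\em Phys. Rev.}, 165:1434--1436, 1968.

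\bibitem{GSWX}
B.~Gao, Q.~Sun, Y.~Wang, and Z.~Xu.
Phase retrieval from the magnitudes of affine linear measurements.
{\em Adv. in Appl. Math.}, 93:121--141, 2018.

\bibitem{GR}
P.~Grohs and M.~Rathmair.
Stable Gabor phase retrieval and spectral clustering.
{\em Comm. Pure Appl. Math.}, 72:981--1043, 2019.

\bibitem{JKP}
Ph. Jaming, K.~Kellay, and R.~Perez III.
Phase retrieval for wide band signals.
{\em J. Fourier Anal. Appl.}, 26, 2020. arXiv:1905.04095.

\bibitem{JR}
Ph. Jaming and M.~Rathmair.
Uniqueness of phase retrieval from three measurements.
{\em Adv. Comput. Math.}, 49:47, 2023.
Statements are numbered as in arXiv:2205.08753.

\bibitem{Li}
L.~Liehr.
Arithmetic progressions and holomorphic phase retrieval.
{\em Bull. London Math. Soc.}, 56:3316, 2024.

\bibitem{LOPT}
L.~Liehr, D.~Omer, B.~Pineau, and M.~A. Taylor.
Informational completeness for pure quantum states: minimality and stability.
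arXiv:2612.01251.

\bibitem{Mc}
J.~N. McDonald.
Phase retrieval and magnitude retrieval of entire functions.
{\em J. Fourier Anal. Appl.}, 10:259--267, 2004.

\end{thebibliography}

\end{document}
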